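\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Factorial Decay of Branched Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated integral of a $\gamma$-branched rough path indexed by a
rooted tree $\tau$ is bounded by $C^{|\tau|}/\tau!^{\gamma}$. This was
conjectured by M.~Gubinelli and proved by H.~Boedihardjo. We give a short
proof, which also yields a smaller constant. Although the neoclassical
inequality is false for trees, a weighted form of it holds when the time
interval is split at its midpoint, and no other splitting is needed. The
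weighted inequality follows from two elementary facts about the leaves of
a tree.
\end{abstract}

\maketitle

\section{Introduction}

When the solution of a differential equation driven by a path $x$ is
expanded as a series, the path enters through its iterated integrals
\[
X_{0,1}^{n}=\int_{0<s_{1}<\ldots<s_{n}<1}
\mathrm{d}x_{s_{1}}\otimes\ldots\otimes\mathrm{d}x_{s_{n}},
\]
and to sum the series one needs to know how fast they decay. If $x$ is
Lipschitz, the volume of the simplex gives a bound of the form $C^{n}/n!$.
Lyons obtained bounds of the form $C^{n}/n!^{\gamma}$, first for
$\gamma$-H\"older paths with $\gamma>\frac{1}{2}$ \cite{Lyons94}, and then
for $\gamma$-H\"older rough paths with any $0<\gamma\leq1$ \cite{Lyons98}.

In a calculus without the usual chain rule, such as It\^o's, a product of
these integrals need not be a linear combination of them. Gubinelli's
branched rough paths \cite{Gubinelli10} therefore carry one iterated
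integral for each labelled rooted tree. We use the formulation of
Hairer and Kelly \cite{HairerKelly}; the notation for trees is explained
in Section~\ref{sec:notation}.

\begin{defn}\label{def:brp}
(\cite{Gubinelli10}, \cite{HairerKelly}) Let $0<\gamma\leq1$. Write
$\mathcal{H}$ for the Connes--Kreimer Hopf algebra of rooted forests with
labels in a finite set, and $\star$ for the product on $\mathcal{H}^{*}$
dual to its coproduct. A family $(X_{s,t})_{0\leq s\leq t\leq1}$ in
$\mathcal{H}^{*}$ is a \emph{$\gamma$-branched rough path} if
\begin{enumerate}
\item each $X_{s,t}$ is an algebra homomorphism from $\mathcal{H}$ to
$\mathbb{R}$;
\item Chen's relation $X_{s,t}=X_{s,u}\star X_{u,t}$ holds whenever
$s\leq u\leq t$;
\item for each labelled rooted tree $\tau$, with $|\tau|$ vertices,
\begin{equation}\label{eq:holder}
\Vert X\Vert_{\gamma,\tau}:=\sup_{s<t}
\frac{|\langle X_{s,t},\tau\rangle|}{(t-s)^{\gamma|\tau|}}<\infty.
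\end{equation}
\end{enumerate}
\end{defn}

Gubinelli showed that such a path is determined by its values on trees with
at most $\lfloor\gamma^{-1}\rfloor$ vertices
\cite[Theorem 7.3]{Gubinelli10}, and conjectured that the remaining values
decay like the power $-\gamma$ of the tree factorial. Boedihardjo
\cite[Theorem 4]{Boedihardjo} proved this decay. The purpose of this paper
is to give a short and self-contained proof of his theorem, in the
following form.

\begin{thm}\label{thm:main}
Suppose that $X$ is a $\gamma$-branched rough path, where $0<\gamma\leq1$.
Put $N=\lfloor\gamma^{-1}\rfloor$ and
\[
\Vert X\Vert_{\gamma}=\max_{1\leq|\sigma|\leq N}
\Vert X\Vert_{\gamma,\sigma}^{1/|\sigma|},\qquad
C_{\gamma}=\frac{2^{12}}{\gamma^{5}\,(1-2^{1-(N+1)\gamma})},
\]
the maximum being over labelled rooted trees. Then, for every labelled
rooted tree $\tau$ and all $s\leq t$,
\begin{equation}\label{eq:main}
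|\langle X_{s,t},\tau\rangle|\leq
\frac{(C_{\gamma}\Vert X\Vert_{\gamma})^{|\tau|}\,(t-s)^{\gamma|\tau|}}
{\tau!^{\gamma}}.
\end{equation}
\end{thm}

\begin{rem}
In \cite{Boedihardjo} the place of $C_{\gamma}$ is taken by
\[
6\exp\Big(7\sum_{i=0}^{N+1}(N+1)^{i+1}\Big)
|\mathcal{T}^{N}|^{2-2\gamma}\,2^{\theta}\zeta(\theta)\,N!^{\gamma},
\qquad\theta=(N+1)\gamma>1,
\]
where $|\mathcal{T}^{N}|$ counts the unlabelled rooted trees with at most
$N$ vertices. Our constant is smaller for every $\gamma$, so
Theorem~\ref{thm:main} contains the original statement. Indeed,
$(1-2^{1-\theta})\zeta(\theta)=1-2^{-\theta}+3^{-\theta}-\ldots\geq\frac12$
and $\gamma^{-1}<N+1$, and therefore
\[
C_{\gamma}\leq2^{13}(N+1)^{5}\zeta(\theta)\leq(N+1)^{18}\zeta(\theta)
\leq\exp\big(7(N+1)^{3}\big)\zeta(\theta).
\]
\end{rem}

\subsection{The strategy of proof}

The argument of \cite{Lyons98} removes points from a partition one at a
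time. It rests on the neoclassical inequality (see \cite{HaraHino} for the
sharp form), a binomial inequality with fractional exponents which is
applied to two adjacent intervals of arbitrary lengths. Boedihardjo showed
that the analogue for trees is false. He extended the method of
\cite{Lyons94} instead, and proved by induction a stronger estimate, in
three time variables, for the tail of the sum in Chen's relation. This
requires a concavity estimate for sums over cuts, a passage from tree norms
to forest norms, and several inequalities for an auxiliary control. His
note \cite{BoedihardjoNote} explains the method in the geometric case. We
know of no other proof of the theorem.

We use Chen's relation only at the midpoint of $[s,t]$. This bounds
$(2^{\gamma|\tau|}-2)\Vert X\Vert_{\gamma,\tau}$ in terms of the norms of
smaller trees, after which time plays no further part. The resulting
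recursion is due to Gubinelli \cite[Section 7]{Gubinelli10}. Its constant is
that of the sewing lemma \cite{Gubinelli04,FeyelPradelle}, and it was
carried over to other Hopf algebras by Curry, Ebrahimi-Fard, Manchon and
Munthe-Kaas \cite{CEMM}. What we add is an explicit majorant for the
recursion, obtained in three steps.
\begin{enumerate}
\item The tree binomial coefficient of a cut is at most $2^{|\tau|}$. We
observe that each leaf which is not cut off improves this bound by a factor
$\frac12$.
\item This gain controls the sum over all cuts, provided that each branch
which is cut off carries a small weight, summable in the size of the
branch.
\item We produce such weights by mounting every tree on a stalk of fixed
length before taking its factorial. The result is again a tree, so the
first step still applies.
\end{enumerate}
Two ingredients of the weights are borrowed. A small factor $\beta^{-1}$
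for each component comes from \cite{Lyons98} and, for forests, from
\cite{Boedihardjo}. Inserting a factor like $n^{-2}$ to make a bound stable
under convolution is a classical device in the method of majorants.

\section{Branched rough paths: notation and terminology}
\label{sec:notation}

Trees are finite, rooted and non-empty. A \emph{forest} is a finite,
possibly empty, disjoint union of trees, called its components. Labelled
forests form a basis of $\mathcal{H}$, and their product is the disjoint
union. We write $\bullet$ for the tree with one vertex, and
$[\tau_{1}\ldots\tau_{j}]_{\bullet}$ for the tree whose root carries the
branches $\tau_{1},\ldots,\tau_{j}$. A \emph{leaf} is a vertex without
children; in particular the vertex of $\bullet$ is a leaf.

The factorial of a forest $F$ is
\[
F!=\prod_{v\in F}|F_{v}|,
\]
where $F_{v}$ consists of $v$ and its descendants in $F$. Thus the
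factorial is multiplicative over components, and
$\tau!=|\tau|\,\tau_{1}!\ldots\tau_{j}!$ for
$\tau=[\tau_{1}\ldots\tau_{j}]_{\bullet}$. To \emph{extend} a function
\emph{multiplicatively} from trees to forests is to take the product of its
values on the components, the empty product being $1$.

A \emph{trunk} of a tree $\tau$ is a set $R$ of vertices which contains the
parent of each of its non-root members. We write $R\preceq\tau$, and allow
$R=\emptyset$ and $R=\tau$. The other trunks are called \emph{proper}, and
$\sum'$ denotes a sum over proper trunks. With the edges and labels
inherited from $\tau$, a non-empty trunk $R$ is a tree, and its complement
$\tau\setminus R$ is a forest. The trunks are exactly the parts left
attached to the root by admissible cuts, so the coproduct of
\cite{ConnesKreimer} is
$\triangle\tau=\sum_{R\preceq\tau}(\tau\setminus R)\otimes R$, and Chen's
relation reads
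\begin{equation}\label{eq:chen}
\langle X_{s,t},\tau\rangle=\sum_{R\preceq\tau}
\langle X_{s,u},\tau\setminus R\rangle\,\langle X_{u,t},R\rangle.
\end{equation}
Different sets of vertices give different terms, even if they are
isomorphic as trees. Finally, for $R\preceq\tau$ we put
\[
\ell_{\tau}(R)=\text{the number of leaves of }\tau\text{ that belong to }R.
\]
Labels play no role until Section~\ref{sec:proof}.

\section{The counterexample revisited}

This section only motivates our choice of weights and is not used in the
proof. Let $0<\gamma<1$ and $\beta\geq1$, and let $c(F)$ be the number of
components of $F$. A neoclassical inequality for trees would be a bound,
uniform in $\tau$ and in $a,b>0$, for
\[
Q_{a,b}(\tau)=\sum_{R\preceq\tau}\beta^{-c(\tau\setminus R)-c(R)}
\left(\frac{\tau!}{(\tau\setminus R)!\,R!}\,
\frac{a^{|\tau\setminus R|}\,b^{|R|}}{(a+b)^{|\tau|}}\right)^{\gamma}.
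\]
Let $\tau_{n}$ consist of a root with $n$ leaves attached. Boedihardjo
\cite[Section 3]{Boedihardjo} showed that, whatever $\beta$ is,
$Q_{a,b}(\tau_{n})$ grows exponentially when $a/b$ is small enough. For
$a=b$, however,
\[
Q_{1,1}(\tau_{n})\leq2^{-\gamma(n+1)}
\big(1+(n+1)^{\gamma}(1+\beta^{-1})^{n}\big),
\]
which tends to zero as soon as $1+\beta^{-1}<2^{\gamma}$.

A milder obstruction remains at the midpoint. If $\tau$ is a chain of $n$
vertices, then $Q_{1,1}(\tau)$ is comparable to
$\sum_{k}\big(2^{-n}\binom{n}{k}\big)^{\gamma}$, which is of order
$n^{(1-\gamma)/2}$. This suggests replacing the weight $\beta^{-1}$ of a
component by one that decays polynomially in its size.

\section{Bound for the sum over cuts}

Fix $0<\gamma\leq1$ and let $m=\lceil2/\gamma\rceil$, so that
$2\leq m\gamma\leq3$. For a tree $\tau$, let $\hat{\tau}$ be the result of
applying $\sigma\mapsto[\sigma]_{\bullet}$ to it $m$ times, that is, $\tau$
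mounted on a stalk of $m$ new vertices. The trees $\tau$ and $\hat{\tau}$
have the same leaves, and
\begin{equation}\label{eq:stalk}
\hat{\tau}!^{\gamma}=\big((|\tau|+1)\ldots(|\tau|+m)\,\tau!\big)^{\gamma}
\geq(|\tau|+1)^{2}\,\tau!^{\gamma}.
\end{equation}
The aim of this section is the following substitute for the neoclassical
inequality.

\begin{lem}\label{lem:midpoint}
(Midpoint inequality) Let $\beta\geq2/\gamma$. Define
\[
\phi(\tau)=\frac{1}{\beta\,\hat{\tau}!^{\gamma}}
\]
on trees, and extend $\phi$ multiplicatively. Then, for every tree $\tau$,
\[
\sideset{}{'}\sum_{R\preceq\tau}\phi(\tau\setminus R)\,\phi(R)
\leq\frac{16}{\gamma\beta}\,2^{\gamma|\tau|}\,\phi(\tau).
\]
\end{lem}

We need two lemmas, one to bound each term and one to add the terms up. The
first starts from the identity
\begin{equation}\label{eq:binomial}
\sum_{R\preceq\tau}\frac{1}{(\tau\setminus R)!\,R!}=\frac{2^{|\tau|}}{\tau!},
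\end{equation}
a case of the tree binomial theorem \cite[Lemma 4.4]{Gubinelli10}. Its
short proof is recalled in the Appendix.

\begin{lem}\label{lem:leaves}
(Gain from the leaves) For every tree $\tau$ and every $R\preceq\tau$,
\[
\frac{1}{(\tau\setminus R)!\,R!}\leq\frac{2^{|\tau|-\ell_{\tau}(R)}}{\tau!}.
\]
\end{lem}

\begin{proof}
Remove from $R$ any set of leaves of $\tau$. What remains is a trunk whose
factorial is at most $R!$. The complement acquires only isolated vertices,
so its factorial does not change. Hence at least $2^{\ell_{\tau}(R)}$ terms
of the sum (\ref{eq:binomial}) are greater than or equal to the term
indexed by $R$.
\end{proof}

\begin{lem}\label{lem:count}
(Weighted count of cuts) Let $\rho,w_{1},w_{2},\ldots$ be positive numbers
with $\rho+\sum_{k}w_{k}\leq1$. Put $w(\sigma)=w_{|\sigma|}$ on trees, and
extend $w$ multiplicatively. Then, for every tree $\tau$,
\[
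G(\tau):=\sum_{R\preceq\tau}\rho^{\ell_{\tau}(R)}\,w(\tau\setminus R)
\leq\rho+w_{1}+\ldots+w_{|\tau|}\leq1.
\]
\end{lem}

\begin{proof}
We use induction on $|\tau|$, starting from $G(\bullet)=\rho+w_{1}$. Let
$\tau=[\tau_{1}\ldots\tau_{j}]_{\bullet}$ with $j\geq1$. The empty trunk
contributes $w_{|\tau|}$. Any other trunk consists of the root, which is
not a leaf, together with an arbitrary trunk of each $\tau_{i}$. Since
every $G(\tau_{i})$ is at most $1$,
\[
G(\tau)=w_{|\tau|}+\prod_{i=1}^{j}G(\tau_{i})
\leq w_{|\tau|}+G(\tau_{1})
\leq w_{|\tau|}+\rho+w_{1}+\ldots+w_{|\tau_{1}|}.
\]
As $|\tau_{1}|<|\tau|$, this completes the induction.
\end{proof}

\begin{proof}[Proof of the midpoint inequality, Lemma \ref{lem:midpoint}]
Take
\[
\rho=2^{-\gamma},\qquad w_{k}=\frac{\gamma}{2(k+1)^{2}},\qquad
\delta=\frac{2}{\gamma\beta}\leq1.
\]
We have $\rho\leq1-\gamma/2$ by convexity, and $\sum_{k}w_{k}\leq\gamma/2$,
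so Lemma~\ref{lem:count} applies. By (\ref{eq:stalk}),
$\phi(\sigma)\leq\delta\,w(\sigma)/\sigma!^{\gamma}$ for every tree
$\sigma$. Because $\delta\leq1$, the same bound holds for every non-empty
forest.

Let $R$ be a proper trunk of $\tau$. Then $\hat{R}$ is a trunk of
$\hat{\tau}$, its complement is the non-empty forest $\tau\setminus R$, and
$\ell_{\hat{\tau}}(\hat{R})=\ell_{\tau}(R)$. Lemma~\ref{lem:leaves}, applied
to $\hat{R}\preceq\hat{\tau}$, gives
\[
\phi(\tau\setminus R)\,\phi(R)
\leq\frac{\delta\,w(\tau\setminus R)}
{\beta\,\big((\tau\setminus R)!\,\hat{R}!\big)^{\gamma}}
\leq\delta\,2^{\gamma(|\tau|+m)}\,\phi(\tau)\,
\rho^{\ell_{\tau}(R)}\,w(\tau\setminus R).
\]
Now sum over $R$ using Lemma~\ref{lem:count}, and note that
$\delta\,2^{\gamma m}\leq8\delta=16/(\gamma\beta)$.
\end{proof}

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M(\tau)=\Vert X\Vert_{\gamma,\tau}$ on labelled trees, and extend $M$
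multiplicatively. As $X_{s,t}$ is a homomorphism,
$|\langle X_{s,t},F\rangle|\leq M(F)(t-s)^{\gamma|F|}$ for every forest $F$
and all $s<t$. Take $u=(s+t)/2$ in (\ref{eq:chen}), divide by
$(t-s)^{\gamma|\tau|}$ and take the supremum over $s<t$. This gives
\[
M(\tau)\leq2^{-\gamma|\tau|}\sum_{R\preceq\tau}M(\tau\setminus R)\,M(R).
\]
The trunks $\emptyset$ and $\tau$ each contribute $M(\tau)$ to the sum, and
$M(\tau)$ is finite by (\ref{eq:holder}). Therefore
\begin{equation}\label{eq:recursion}
(2^{\gamma|\tau|}-2)\,M(\tau)\leq
\sideset{}{'}\sum_{R\preceq\tau}M(\tau\setminus R)\,M(R).
\end{equation}

Let $\kappa=1-2^{1-(N+1)\gamma}$, which lies in $(0,1)$. Let $\phi$ be as in
Lemma~\ref{lem:midpoint} with $\beta=16/(\gamma\kappa)$, so that
$C_{\gamma}=\beta\,(4/\gamma)^{4}\geq1$. Writing
$K=C_{\gamma}\Vert X\Vert_{\gamma}$, we show by induction on $|\tau|$ that
\begin{equation}\label{eq:claim}
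M(\tau)\leq K^{|\tau|}\,\phi(\tau).
\end{equation}

If $|\tau|\leq N$, then $|\hat{\tau}|\leq N+m\leq4/\gamma$, and so
$\hat{\tau}!^{\gamma}\leq|\hat{\tau}|^{\gamma|\hat{\tau}|}\leq(4/\gamma)^{4}$.
Thus $C_{\gamma}\phi(\tau)\geq1$, and
$M(\tau)\leq\Vert X\Vert_{\gamma}^{|\tau|}\leq K^{|\tau|}\phi(\tau)$.

If $|\tau|\geq N+1$, then
$2^{\gamma|\tau|}-2\geq\kappa\,2^{\gamma|\tau|}$. For a proper trunk $R$,
the induction hypothesis applies to $R$ and to each component of
$\tau\setminus R$. By (\ref{eq:recursion}) and Lemma~\ref{lem:midpoint},
\[
\kappa\,2^{\gamma|\tau|}M(\tau)
\leq K^{|\tau|}\sideset{}{'}\sum_{R\preceq\tau}\phi(\tau\setminus R)\,\phi(R)
\leq\kappa\,2^{\gamma|\tau|}K^{|\tau|}\phi(\tau),
\]
which proves (\ref{eq:claim}).

Since $\phi(\tau)\leq\tau!^{-\gamma}$, we obtain (\ref{eq:main}) for $s<t$.
For $s=t$, induction on $|\tau|$ in (\ref{eq:chen}) gives
$\langle X_{t,t},\tau\rangle=2\langle X_{t,t},\tau\rangle$, so both sides of
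(\ref{eq:main}) vanish.
\end{proof}

\begin{rem}
Gubinelli's estimates \cite[Section 7]{Gubinelli10} are expressed through
the multiplicative function $q_{\gamma}$ which equals $1$ on trees with at
most $N$ vertices and satisfies (\ref{eq:recursion}) with equality on larger
trees. The induction above uses nothing about $M$ beyond
(\ref{eq:recursion}) and the initial values, so it also shows that
$q_{\gamma}(\tau)\leq C_{\gamma}^{|\tau|}/\tau!^{\gamma}$.
\end{rem}

\section{Appendix: the tree binomial identity}

For completeness we include the standard proof of (\ref{eq:binomial}),
which amounts to Chen's relation for the path $x_{t}=t$.

\begin{lem*}
For every tree $\tau$,
\[
\sum_{R\preceq\tau}\frac{1}{(\tau\setminus R)!\,R!}=\frac{2^{|\tau|}}{\tau!}.
\]
\end{lem*}

\begin{proof}
For a forest $F$, let $\Omega_{F}(a,b)$ be the set of points
$(y_{v})_{v\in F}$ of $(a,b)^{F}$ such that $y_{v}<y_{v'}$ whenever $v'$ is
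the parent of $v$. Its volume is $(b-a)^{|F|}/F!$. Indeed, both quantities
are multiplicative over components, and for $\sigma=[F]_{\bullet}$
integration over the coordinate of the root gives, inductively,
\[
\int_{a}^{b}\frac{(y-a)^{|F|}}{F!}\,\mathrm{d}y
=\frac{(b-a)^{|\sigma|}}{\sigma!}.
\]
If a point of $\Omega_{\tau}(0,2)$ has no coordinate equal to $1$, then
$\{v:y_{v}>1\}$ is a trunk, and the points which produce a given trunk $R$
form the set $\Omega_{\tau\setminus R}(0,1)\times\Omega_{R}(1,2)$. Adding the
volumes of these sets gives the identity.
\end{proof}

\end{document}
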